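# Variance Bounds for Sequential Poisson Sampling and Other Order Sampling Designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many surveys and data stream algorithms select a sample by giving each unit an independent random rank and keeping the $n$ smallest. Standard errors are then often computed as if the units had been drawn with replacement. This is conservative only if the design is at least as efficient as sampling with replacement with the same expected frequencies. We prove this property, for every population and sample size, for a class of order sampling designs defined by bounds on the elasticity of the ranking distributions. The class contains sequential Poisson (priority) sampling, successive sampling and Pareto sampling, and it allows positively correlated inclusions. We also show that the property fails for other ranking distributions. Among concave shapes, we characterize exactly those whose excess variance stays bounded over all populations.

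*Keywords:* Order Sampling, Priority Sampling, Unequal Probabilities, Horvitz–Thompson Estimator, Conservative Variance Estimation

## 1 Introduction

Sampling without replacement is usually expected to be more precise than sampling with replacement. For simple random sampling, this is the finite population correction. With unequal probabilities the comparison can go either way, and Gabler (1984) studied which designs satisfy it for every study variable. The question matters in practice because joint inclusion probabilities are rarely available. Analysts then use the variance estimator of Hansen and Hurwitz (1943), whose bias is nonnegative exactly when the comparison holds (Durbin, 1953).

In this paper, we study *order sampling* (Rosén, 1997a). Each unit receives an independent ranking variable, and the $n$ units with the smallest values form the sample. Uniform ranking variables give sequential Poisson sampling (Ohlsson, 1998), which is also the selection rule of priority sampling (Duffield et al., 2007). Exponential ranking variables give successive sampling, and Pareto ranking variables give Pareto sampling (Rosén, 1997b). These designs are easy to run and to coordinate over time, but all units are linked through a random cutoff.

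Our main result is that the comparison holds whenever each ranking distribution has an elasticity between those of the Pareto and uniform distributions. No condition is placed on the size measures, the sampling fraction or the study variable, and different units may have different shapes.

We also show that some restriction on the shape is unavoidable. For a concave shape $H$ with $H'(0)=1$, the excess over the with-replacement variance is bounded over all populations if and only if $xH'(x)/H(x)\ge 1-\sqrt{H(x)}$ almost everywhere. When this condition fails, the excess can grow linearly in the sample size.

**Related Works.** The comparison has been proved for Sampford's design (Gabler, 1981), Chao's design (Sengupta, 1989), conditional Poisson sampling (Qualité, 2008) and pivotal sampling (Chauvet and Ruiz-Gazen, 2017). The closest result to ours is that of Brändén and Jonasson (2012), who showed that Pareto sampling is strongly Rayleigh. This implies the comparison for that design, because homogeneous stable generating polynomials are log-concave (see Anari et al., 2021).

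That argument cannot cover the other two standard shapes. Inclusions can be positively correlated under successive sampling (Alexander, 1989), and Section 5.2 shows the same for sequential Poisson sampling. For general shapes, Rosén (1997a) obtained asymptotic variances. Duffield et al. (2007) and Szegedy (2006) gave finite-sample results for priority sampling, but for an estimator whose weights depend on the random cutoff. We know of no published finite-sample comparison, for arbitrary $n$ and fixed weights, that covers sequential Poisson sampling or a general class of shapes.

Our proof uses a martingale variance bound in the spirit of Efron and Stein (1981). It also uses the device, employed by Duffield et al. (2007), of conditioning on the cutoff determined by all units but one.

Section 2 describes the designs, and Section 3 defines the estimators. Section 4 states the main results, Section 5 gives two applications, and Section 6 concludes. Proofs are in the Appendix.

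## 2 Model Setup

### 2.1 General Assumptions

There are $N$ units, and the sample size satisfies $1\le n<N$.

**Assumption 1 (Independent Ranks).** *The ranking variables $Q_1,\dots,Q_N$ are independent and positive, and they have densities. Their distribution functions $p_i(x)=P(Q_i\le x)$ are positive for all $x>0$.*

The sample $S$ consists of the $n$ units with the smallest ranks, and $\pi_i=P(i\in S)$. We think of $Q_i$ as the time at which unit $i$ arrives. Let $q_i=1-p_i$, and define the **odds**, **hazard** and **elasticity** by

$$
o_i(x)=\frac{p_i(x)}{q_i(x)},\qquad \lambda_i(x)=\frac{p_i'(x)}{q_i(x)},\qquad e_i(x)=\frac{x\,p_i'(x)}{p_i(x)}.
$$

The first two are used only where $q_i(x)>0$.

A design has **shape** $H$ if $p_i(x)=H(\theta_i x)$ for size measures $\theta_i>0$. Here $H$ is an absolutely continuous distribution function with $H(x)/x\to1$ as $x\downarrow0$. The three standard shapes are as follows.

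| Design | $H(x)$ | Elasticity where $H<1$ |
|---|---|---|
| Sequential Poisson | $\min(x,1)$ | $1$ |
| Successive | $1-\exp(-x)$ | $x/(\exp(x)-1)$ |
| Pareto | $x/(1+x)$ | $1-H(x)$ |

### 2.2 Elasticity Bounds

**Assumption 2 (Elasticity).** *For every $i$ and almost every $x>0$,*

$$
1-p_i(x)\le e_i(x)\le 1.
$$

The upper bound says that $p_i(x)/x$ is nonincreasing, which holds for every concave distribution function. The lower bound says that $o_i(x)/x$ is nondecreasing. All three designs in the table satisfy Assumption 2, with sequential Poisson and Pareto sampling at the two extremes. The assumption does not require a common shape.

## 3 Estimands and Estimators

### 3.1 Estimands

For fixed real numbers $a_1,\dots,a_N$, we are interested in the variance of

$$
T=\sum_{i\in S}a_i .
$$

For a study variable $y$, the choice $a_i=y_i/\pi_i$ gives the estimator of Horvitz and Thompson (1952). In practice $\pi_i$ is often replaced by a target inclusion probability. Our results cover both choices.

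The benchmark consists of $n$ independent draws with probabilities $\pi_i/n$. The sum of the $a_i$ over these draws has the same mean as $T$, and its variance is

$$
V_{\mathrm{wr}}=\sum_{i=1}^N\pi_i(a_i-\bar a)^2,\qquad \bar a=\frac1n\sum_{i=1}^N\pi_i a_i .
$$

### 3.2 Estimators

For $n\ge2$, the with-replacement variance estimator is

$$
\hat V=\frac{n}{n-1}\sum_{i\in S}\Big(a_i-\frac Tn\Big)^2 .
$$

When the units are clusters that are themselves subsampled, $a_i$ is replaced by an estimate $\hat a_i$ in both $T$ and $\hat V$. In that case we assume that the $\hat a_i$ have means $a_i$ and finite variances, and are independent of one another and of the ranks.

## 4 Main Results

We first state the comparison in finite samples.

**Theorem 1 (Domination).** *Suppose Assumptions 1 and 2 hold. Then, for all $a\in\mathbb R^N$,*

$$
\operatorname{Var}(T)\le V_{\mathrm{wr}} .
$$

*Equivalently, the covariance matrix of the inclusion indicators is at most $\operatorname{diag}(\pi)-\pi\pi^\top/n$ in the positive semidefinite order.*

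Equality holds when $n=1$. The main difficulty is that the covariances between inclusions can have either sign, so we do not bound them individually. Instead, we reveal the units in order of arrival and stop when one place remains in the sample. This reduces the theorem to an inequality for the distribution of the last selected unit.

Assumption 2 bounds each remaining unit's contribution to that inequality by its share of the expected waiting time for the last selection. These shares sum to one, which is exactly the amount allowed.

**Corollary 1 (Conservative Variance Estimation).** *Suppose Assumptions 1 and 2 hold and $n\ge2$. Then $\mathbb E[\hat V]\ge\operatorname{Var}(T)$, with or without subsampling within clusters.*

Next we show that independence of the ranks is not enough.

**Theorem 2 (Failure of Domination).** *Let $H$ be a shape that is differentiable at $x_0$, with $p=H(x_0)\in(0,1)$ and $e=x_0H'(x_0)/p$. Suppose*

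$$
(1-e)^2>p .
$$

*Then there is a sequence of designs of shape $H$, with $n\to\infty$ and $a_i\in\{0,1\}$, along which $V_{\mathrm{wr}}/n$ has a positive limit and*

$$
\liminf\ \operatorname{Var}(T)/V_{\mathrm{wr}}>1 .
$$

In particular, domination requires the elasticity to be at least $1-\sqrt H$. This weaker lower bound is sufficient up to a term that does not grow with $n$ or $N$.

**Theorem 3 (Bounded Excess Variance).** *Suppose Assumption 1 holds and $1-\sqrt{p_i}\le e_i\le1$ almost everywhere, for every $i$. Then, for all $a\in\mathbb R^N$,*

$$
\operatorname{Var}(T)\le V_{\mathrm{wr}}+10\max_i\,(a_i-\bar a)^2 . \tag{1}
$$

We say that a shape has **bounded excess variance** if (1) holds for all $N$, $n$, $\theta$ and $a$, with some finite constant in place of 10. Theorems 2 and 3 give the following characterization.

**Corollary 2 (Characterization).** *Let $H$ be a shape for which $H(x)/x$ is nonincreasing, such as a concave shape. Then $H$ has bounded excess variance if and only if*

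$$
\frac{xH'(x)}{H(x)}\ge1-\sqrt{H(x)}\qquad\text{for almost every }x>0 .
$$

**Remark 1 (Choice of Scale).** A common strictly increasing transformation of the ranks leaves the sample unchanged. The conditions of Theorems 1 and 3 therefore need to hold only after one such transformation.

## 5 Two Applications

### 5.1 Generalized Pareto Shapes

The standard shapes are the cases $\xi=-1,0,1$ of

$$
H_\xi(x)=1-(1+\xi x)_+^{-1/\xi},
$$

where $\xi=0$ is defined by continuity. Writing $p=H_\xi(x)\in(0,1)$ and $q=1-p$, the elasticity is

$$
e=\frac qp\int_q^1v^{\xi-1}\,dv .
$$

This is decreasing in $\xi$. It equals $1$ at $\xi=-1$ and $q$ at $\xi=1$. At $\xi=2$ it equals $q(2-p)/2$, which is at least $1-\sqrt p$ because $(2-p)(1+\sqrt p)\ge2$.

Now let $p\uparrow1$. If $\xi<-1$, then $e\to\infty$. If $\xi>2$, then $(1-e)^2-p\sim q(1-2/\xi)>0$. Theorems 1–3 therefore give the following classification.

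| Range of $\xi$ | Conclusion |
|---|---|
| $-1\le\xi\le1$ | $\operatorname{Var}(T)\le V_{\mathrm{wr}}$ in every population |
| $1<\xi\le2$ | Inequality (1) holds in every population |
| $\xi<-1$ or $\xi>2$ | The excess variance can be of order $n$ |

### 5.2 Positive Correlation in Sequential Poisson Sampling

Theorem 1 is not a consequence of negative dependence. To see this, use the uniform shape with $\theta_1=\theta_2=1$, and add $M$ units with $\theta_i=n/M$. As $M\to\infty$, the arrival times of the added units converge to $\Gamma_1/n,\Gamma_2/n,\dots$, where $\Gamma_j$ is the $j$th point of a unit-rate Poisson process. In this limit,

$$
P(1\notin S,\ 2\notin S)=\mathbb E(1-\Gamma_n/n)_+^2,\qquad
P(1\notin S)\le\mathbb E(1-\Gamma_{n-1}/n)_+ .
$$

The central limit theorem for $\Gamma_n$ holds with convergence of moments. Hence the first expectation is asymptotic to $1/(2n)$, and the square of the second is asymptotic to $1/(2\pi n)$. Units 1 and 2 thus have positively correlated inclusions when $n$, and then $M$, are large. Theorem 1 still applies to these designs.

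## 6 Concluding Remarks

We have shown that sequential Poisson sampling, and every other order sampling design satisfying Assumption 2, is at least as efficient as the corresponding with-replacement design. The usual with-replacement variance estimator is therefore conservative for any fixed weights, including under independent subsampling within clusters. For concave shapes, we have also located the exact boundary at which the excess variance becomes unbounded.

Two cases are not settled here. When the elasticity falls between $1-\sqrt H$ and $1-H$, we do not know whether the additive term in (1) can be removed. We also prove no positive result for elasticities in $(1,\,1+\sqrt H\,]$.

## Appendix A Additional Results

If $n=1$, then $\operatorname{Var}(T)=V_{\mathrm{wr}}$ by definition. We therefore take $n\ge2$ in both appendices. Assumption 1 is in force throughout.

### A.1 Reduction to the Last Selection

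Let $X$ be the $(n-1)$th smallest rank, and let $R=\{i:Q_i>X\}$. Almost surely, $|R|=N-n+1\ge2$ and $0<p_i(X)<1$ for all $i\in R$. Let $b\in R$ be the last selected unit.

Given the history up to time $X$, the ranks in $R$ are independent, each conditioned to exceed $X$. For a given value $(R,x)$ of $(R,X)$, define

$$
K(s)=\prod_{j\in R}\frac{q_j(s)}{q_j(x)}\quad(s\ge x),\qquad
\nu_i=\int_x^\infty\lambda_i(s)K(s)\,ds,\qquad
c=c(R,x)=\sum_{i\in R}\nu_i a_i .
$$

Integrals involving $K$ are taken over $\{K>0\}$. Thus $\nu_i$ is the conditional probability that $b=i$, and $c$ is the conditional mean of $a_b$.

**Lemma 1 (Stopped Variance Bound).** *For every $a\in\mathbb R^N$,*

$$
\operatorname{Var}(T)-\sum_i\pi_i a_i^2
\le\mathbb E\Big[\sum_{i\in R}p_i(X)(a_i-c)^2-\sum_{i\in R}o_i(X)a_i^2-c^2\Big].
$$

*Proof.*

**Step 1: A martingale.** Let $A_t=\{i:Q_i\le t\}$, and let $(\mathcal F_t)$ be the filtration generated by this process. Take a set $A$ with $|A|\le n-1$ and a time $t$ with $q_j(t)>0$ for all $j\notin A$. Write $\mathbb E_{A,t}$ for expectation when the units in $A$ have already arrived and all other ranks are conditioned to exceed $t$. Put $v(A,t)=\mathbb E_{A,t}[T]$. Then

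$$
Y_t=v(A_{t\wedge X},\,t\wedge X)=\mathbb E[T\mid\mathcal F_{t\wedge X}]
$$

is a bounded, right-continuous martingale.

For fixed $A$, the function $v(A,t)$ is an absolutely continuous function of $t$ divided by $\prod_{j\notin A}q_j(t)$. Along a sample path, this denominator stays positive up to and including the next arrival time, almost surely. Hence $Y$ has finite variation and jumps only at arrivals.

For a bounded martingale of finite variation, the variance of the total increment equals the expected sum of squared jumps (Protter, 2005, Chapter II). Adding the conditional variance of $T$ given $\mathcal F_X$ yields

$$
\operatorname{Var}(T)=\sum_i\mathbb E\big[\mathbf 1\{Q_i\le X\}(\Delta Y_{Q_i})^2\big]
+\mathbb E\Big[\sum_{i\in R}\nu_i a_i^2-c^2\Big]. \tag{2}
$$

**Step 2: The jumps.** Suppose unit $i$ arrives at time $t$, and the set $A$ of earlier arrivals has at most $n-2$ elements. The jump is $v(A\cup\{i\},t)-v(A,t)$.

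To evaluate it, generate the ranks under $\mathbb E_{A,t}$ and then move unit $i$ forward to time $t$. If $i$ was already in the sample, nothing changes. Otherwise $i$ replaces $b$. The change in $T$ is therefore $\mathbf 1\{i\in R\}(a_i-a_b)$, a formula that also covers $i=b$. Conditioning at time $X$ gives

$$
v(A\cup\{i\},t)-v(A,t)=\mathbb E_{A,t}\big[\mathbf 1\{i\in R\}(a_i-c)\big]. \tag{3}
$$

Let $X_i$ be the $(n-1)$th smallest rank among the units other than $i$, and put

$$
R_i=\{i\}\cup\{j\ne i:Q_j>X_i\},\qquad c_i=c(R_i,X_i).
$$

Set $c_i=0$ if $q_i(X_i)=0$. These quantities do not depend on $Q_i$. The event $\{i\in R\}$ equals $\{Q_i>X_i\}$, and on this event $(R,X)=(R_i,X_i)$.

Let $\mathcal G_t^i$ be the history up to time $t$ of the units other than $i$. Integrating out $Q_i$ in (3), the jump is

$$
\frac{\mathbb E\big[q_i(X_i)(a_i-c_i)\mid\mathcal G_t^i\big]}{q_i(t)}\qquad\text{on }\{t<X_i\}.
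$$

The actual rank $Q_i$ is independent of the other ranks, and $\{Q_i\le X\}=\{Q_i<X_i\}$ almost surely. By the conditional Jensen inequality and Tonelli's theorem,

$$
\begin{aligned}
\mathbb E\big[\mathbf 1\{Q_i\le X\}(\Delta Y_{Q_i})^2\big]
&\le\mathbb E\Big[q_i(X_i)^2(a_i-c_i)^2\int_0^{X_i}\frac{p_i'(t)}{q_i(t)^2}\,dt\Big]\\
&=\mathbb E\big[p_i(X_i)q_i(X_i)(a_i-c_i)^2\big]\\
&=\mathbb E\big[\mathbf 1\{i\in R\}\,p_i(X)(a_i-c)^2\big].
\end{aligned}\tag{4}
$$

Outcomes with $q_i(X_i)=0$ contribute zero to each expression on the right.

**Step 3: The inclusion probabilities.** Unit $i$ is selected either among the first $n-1$ units or last. Therefore

$$
\pi_i=\mathbb E[p_i(X_i)]+P(b=i)\ge\mathbb E\big[\mathbf 1\{i\in R\}\,(o_i(X)+\nu_i)\big]. \tag{5}
$$

The inequality only discards the outcomes with $q_i(X_i)=0$. Combining (2), (4) and (5) proves the lemma. ∎

### A.2 A Pathwise Bound

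Fix a value $(R,x)$ of $(R,X)$. From now on, $p_i$, $q_i$ and $o_i$ without arguments are evaluated at $x$.

**Lemma 2 (Completing the Square).** *For any real $\kappa$, let $z_i=1-\kappa\nu_i/o_i$. Then*

$$
\sum_{i\in R}p_i(a_i-c)^2-\sum_{i\in R}o_i a_i^2-c^2
\le c^2\Big(\sum_{i\in R}\frac{z_i^2-p_i}{q_i}-1\Big).
$$

*Proof.* Put $d_i=a_i-c$. Since $\sum_R\nu_i d_i=0$, we have $\sum_R o_i d_i=\sum_R o_i z_i d_i$. Using $o_i-p_i=o_i p_i$, the left side equals

$$
\sum_{i\in R}\big(-o_i p_i d_i^2-2c\,o_i z_i d_i\big)-c^2\Big(1+\sum_{i\in R}o_i\Big).
$$

The $i$th term of the first sum is at most $c^2o_i z_i^2/p_i=c^2z_i^2/q_i$. Substituting $o_i=p_i/q_i$ in the second sum completes the proof. ∎

We now choose $\kappa$. Let

$$
\mu=\int_x^\infty K(s)\,ds
$$

be the expected waiting time for the last selection. Suppose $\mu<\infty$, and write $\langle\cdot\rangle$ for the average over $s\ge x$ with density $K(s)/\mu$. Take $\kappa=x/\mu$, and define

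$$
L_i(s)=\frac{x\lambda_i(s)}{o_i},\qquad \zeta_i=\big\langle(s-x)\lambda_i(s)\big\rangle .
$$

Since $-K'=K\sum_R\lambda_i$ is the density of the last selection time,

$$
z_i=1-\langle L_i\rangle\le1,\qquad \zeta_i\ge0,\qquad \sum_{i\in R}\zeta_i=1 . \tag{6}
$$

**Lemma 3 (Waiting Time Bounds).** *Suppose $\mu<\infty$, and let $i\in R$.*

1. *If $e_i(\cdot)\le1$ almost everywhere and $z_i\le0$, then $z_i^2\le p_i+q_i\zeta_i$.*
2. *If $e_i(\cdot)\ge1-p_i(\cdot)$ almost everywhere and $z_i\ge0$, then $z_i^2\le p_i+q_i\zeta_i$.*
3. *If $e_i(\cdot)\ge1-\sqrt{p_i(\cdot)}$ almost everywhere and $z_i\ge0$, then $z_i^2\le p_i+11q_i\zeta_i$.*

*Proof.* We drop the subscript $i$. All pointwise statements hold for almost every $s\ge x$ with $K(s)>0$. We use the identity

$$
\lambda(s)=\frac{p(s)e(s)}{s\,q(s)}.
$$

**Part 1.** The bound $e(s)\le1$ gives $\lambda(s)\,(s/p(s)-s)\le1$. It also implies that $s/p(s)$ is nondecreasing. Hence

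$$
1\ge\lambda(s)\Big(\frac xp-s\Big)=L(s)-(s-x)\lambda(s).
$$

Averaging gives $-z\le\zeta$. Since $z\le0$ and $\zeta\le1$, we obtain $z^2\le\zeta^2\le\zeta\le p+q\zeta$.

**Part 2.** The bound $e(s)\ge q(s)$ gives $\lambda(s)\ge p(s)/s$. It also implies that $o(s)/s$ is nondecreasing. Hence

$$
\frac1{\lambda(s)}\le s+\frac s{o(s)}\le s+\frac xo=(s-x)+\frac xp .
$$

Multiplying by $q\lambda(s)$ yields $q\le q(s-x)\lambda(s)+L(s)$. Averaging gives $z\le p+q\zeta$. The claim follows because $0\le z\le1$.

**Part 3.** Define $C(y)=y/\sqrt{p(y^2)}$ for $y>0$. This function is locally absolutely continuous, and

$$
C'(y)=\frac{1-e(y^2)}{\sqrt{p(y^2)}}\le1 . \tag{7}
$$

At $y=\sqrt s$, the lower bound on the elasticity gives

$$
\lambda(s)\ge\frac{p(s)}{s\,(1+\sqrt{p(s)})}=\frac1{C(y)\,(C(y)+y)} .
$$

Put $C_0=C(\sqrt x)$, $g=\sqrt p$ and $h=(\sqrt s-\sqrt x)/C_0$. By (7), $C(y)\le C_0(1+h)$. Since $L(s)=C_0^2q\lambda(s)$, it follows that

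$$
L(s)\ge L_*:=\frac{1-g^2}{(1+h)(1+g+2h)},\qquad
q(s-x)\lambda(s)=L(s)\,h(2g+h).
$$

Write $L_*=(1-g)(1-u)$, where $0\le u<1$. Then

$$
\frac u{1-u}=\frac{h(3+g+2h)}{1+g}.
$$

We also have $u\le3h$, because $1-u\ge[(1+h)(1+2h)]^{-1}\ge\exp(-3h)$. Consequently,

$$
\begin{aligned}
(1-L_*)^2-g^2
&=L_*\,h\,\frac{(3+g+2h)\,(2g+(1-g)u)}{1+g}\\
&\le L_*\,h\,\big[3(2g+3h)+2h\big]\\
&\le11\,L_*\,h(2g+h).
\end{aligned}
$$

The first inequality uses $(3+g)/(1+g)\le3$ and $2g+(1-g)u\le\min(2g+3h,\,1+g)$.

Since $L(s)\ge L_*$, we conclude that

$$
(1-L(s))_+^2\le p+11q(s-x)\lambda(s).
$$

Averaging and applying Jensen's inequality completes the proof. ∎

## Appendix B Proofs

### B.1 Proof of Theorem 1

Subtracting a constant from every $a_i$ changes neither $\operatorname{Var}(T)$ nor $V_{\mathrm{wr}}$. We may therefore assume $\bar a=0$, so that $V_{\mathrm{wr}}=\sum_i\pi_i a_i^2$.

Under Assumption 2, $o_j(s)/s$ is nondecreasing while $q_j(s)>0$, so $q_j(s)=O(1/s)$. Since $|R|\ge2$, this gives $\mu<\infty$. Parts 1 and 2 of Lemma 3, together with (6), yield

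$$
\sum_{i\in R}\frac{z_i^2-p_i}{q_i}\le\sum_{i\in R}\zeta_i=1 .
$$

By Lemma 2, the random variable on the right side of Lemma 1 is nonpositive almost surely. Hence $\operatorname{Var}(T)\le V_{\mathrm{wr}}$. ∎

### B.2 Proof of Corollary 1

Without subsampling, we recover the identity of Durbin (1953):

$$
\mathbb E[\hat V]=\frac n{n-1}\Big(\sum_i\pi_i a_i^2-\frac{\mathbb E[T^2]}n\Big)
=\operatorname{Var}(T)+\frac n{n-1}\big(V_{\mathrm{wr}}-\operatorname{Var}(T)\big).
$$

The last term is nonnegative by Theorem 1. Under subsampling, conditioning on $S$ shows that both $\mathbb E[\hat V]$ and $\operatorname{Var}(T)$ increase by $\sum_i\pi_i\operatorname{Var}(\hat a_i)$. Their difference is unchanged. ∎

### B.3 Proof of Theorem 2

The limiting variance below has the form found by Rosén (1997a). We derive it directly, so that only differentiability at $x_0$ is needed.

Put $q=1-p$ and $w=pe$, and choose $0<\delta<(1-e)^2-p$. The population has two types of units:

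- $m$ large units, with $\theta_i=x_0$ and $a_i=0$;
- $M$ small units, with $\theta_i=\delta m/M$ and $a_i=1$.

Take $n=\lfloor m(p+\delta)\rfloor$. Then $T$ is the number of small units in the sample, and $V_{\mathrm{wr}}=\mathbb E[T]\,(1-\mathbb E[T]/n)$.

**Step 1: Let $M\to\infty$.** Since $H(x)/x\to1$ at zero, the first $n$ arrival times of the small units converge in law to $\Gamma_j/(\delta m)$, $j=1,\dots,n$. The variable $T$ is bounded by $n$, so its first two moments converge to those of a limit $T_m$.

For $1\le j\le n$, the event $\{T_m\ge j\}$ occurs exactly when at most $n-j$ large units precede the $j$th small unit. Thus

$$
P(T_m\ge j)=P(B_j\le n-j),\qquad
B_j\mid\Gamma_j\sim\operatorname{Binomial}\Big(m,\ H\Big(\frac{x_0\Gamma_j}{\delta m}\Big)\Big).
$$

**Step 2: Let $m\to\infty$.** Fix a real $u$ and put $j=\lceil\delta m+u\sqrt m\rceil$. The central limit theorems for gamma and binomial variables, and differentiability of $H$ at $x_0$, give

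$$
\frac{B_j-mp}{\sqrt m}\ \xrightarrow{d}\ \frac{wu}\delta+\frac w{\sqrt\delta}Z_1+\sqrt{pq}\,Z_2,
$$

where $Z_1$ and $Z_2$ are independent standard normal variables. Since $(n-j-mp)/\sqrt m\to-u$, it follows that

$$
\frac{T_m-\delta m}{\sqrt m}\ \xrightarrow{d}\ \mathcal N(0,\sigma^2),\qquad
\sigma^2=\frac{\delta\,(w^2+\delta pq)}{(w+\delta)^2}.
$$

Fatou's lemma, applied to the squared difference of two independent copies, gives $\liminf\operatorname{Var}(T_m)/m\ge\sigma^2$. Bounded convergence gives $\mathbb E[T_m]/m\to\delta$, and hence $V_{\mathrm{wr}}/m\to\delta p/(p+\delta)$. The lower limit of the variance ratio is therefore at least

$$
\frac{(w^2+\delta pq)(p+\delta)}{p\,(w+\delta)^2}
=1+\frac{\delta p\,\big[(1-e)^2-p-\delta\big]}{(w+\delta)^2}>1 .
$$

Choosing $M$ sufficiently large for each $m$ gives the required sequence of finite populations. ∎

### B.4 Proof of Theorem 3

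Again assume $\bar a=0$. If $|R|=2$, take $\kappa=0$ in Lemma 2. Then every $z_i=1$, and the bound in that lemma equals $c^2$.

If $|R|\ge3$, then (7) gives $q_j(s)=O(s^{-1/2})$, so $\mu<\infty$. Parts 1 and 3 of Lemma 3, together with (6), yield

$$
\sum_{i\in R}\frac{z_i^2-p_i}{q_i}-1\le10 .
$$

In both cases, Lemmas 1 and 2 give $\operatorname{Var}(T)-V_{\mathrm{wr}}\le10\,\mathbb E[c^2]$. Since $c$ is a weighted average of the $a_i$, inequality (1) follows. ∎

### B.5 Proof of Corollary 2

Monotonicity of $H(x)/x$ gives $e_i\le1$ almost everywhere, so sufficiency follows from Theorem 3.

Conversely, suppose the stated inequality fails on a set of positive measure. Then $H$ has a point of differentiability with $0\le e<1-\sqrt p$. At this point $0<p<1$ and $(1-e)^2>p$. Theorem 2 gives populations with $\max_i|a_i-\bar a|\le1$ and $\operatorname{Var}(T)-V_{\mathrm{wr}}\to\infty$, so $H$ does not have bounded excess variance. ∎
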